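\documentclass[11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb,enumerate,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sign}{sign}

\title[McMullen's problem and balanced Radon partitions]{On McMullen's problem for Lawrence oriented matroids and a question of Pach and Szegedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points in general position in $\R^d$ can always be sent to convex position by a projective transformation?

The answer lies between $2d+1$ and $\lfloor 5d/2\rfloor$, and the upper bound comes from Lawrence oriented matroids. We prove that for this class the answer is exactly $\lfloor 5d/2\rfloor$. We also prove that no lexicographic concatenation of configurations of bounded size can lower the leading constant to $2$. We then determine, up to the order of the second term, how many minimal Radon partitions a best two-colouring of $n$ points in $\R^d$ is guaranteed to have. It follows that every optimal colouring of every point set is asymptotically balanced. This answers a question of Pach and Szegedy in all dimensions.
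\end{abstract}

\maketitle

\section{Introduction}

Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR} studied the following problem.

\begin{quote}
A set $X$ of $n$ points in general position in $\R^d$ may be moved by any projective transformation that sends none of them to infinity. How many vertices, and how many facets, can its convex hull be made to have?
\end{quote}

As in \cite{GMR}, let $H_k(n,d)$ be the largest number of $k$-faces that can be guaranteed for every such $X$. We treat vertices for the lexicographic configurations from which the best general upper bounds come. We treat facets for arbitrary configurations, when $n-d$ is fixed.

\subsection{Scope and main results}

\subsubsection{McMullen's problem}
McMullen asked for the largest $n=\nu(d)$ with $H_0(n,d)=n$. For $d\ge2$ it is known that
\begin{equation}\label{eq:known}
2d+1\le\nu(d)\le\lfloor 5d/2\rfloor .
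\end{equation}
Larman \cite{Lar} proved the lower bound and conjectured that it is sharp. This has been confirmed for $d\le4$ \cite{Lar,FLS}. Ram\'irez Alfons\'in \cite{RA} obtained the upper bound in 2001. He constructed a \emph{Lawrence oriented matroid} (LOM) of rank $d+1$ on $\lfloor 5d/2\rfloor+1$ elements in which every acyclic reorientation has an interior element. The upper bounds for $H_0(n,d)$ in \cite{GMR} also come from LOMs. Our first result solves McMullen's problem for this class.

\begin{theorem}\label{thm:lom}
Let $n>d\ge1$. Every LOM of rank $d+1$ on $n$ elements has an acyclic reorientation in which at least $\min\{n,\lfloor 5d/2\rfloor\}$ elements are not interior. Consequently, for $d\ge2$, the answer to McMullen's problem for LOMs is exactly $\lfloor 5d/2\rfloor$.
\end{theorem}

\subsubsection{Lawrence chains}
A LOM is built by placing its elements one after another, each on its own scale. A natural attempt to improve \eqref{eq:known} is to place whole configurations one after another instead, such as the example of \cite{FLS}. We call the result a \emph{Lawrence chain}. Its \emph{width} is the size of the largest piece; the definition is in Section~\ref{sec:om}. The chains of width $1$ are the LOMs, and every configuration in general position is a chain of width $n$.

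\begin{theorem}\label{thm:chain}
Let $M$ be a Lawrence chain of rank $d+1$ and width $L$ on $n=2d+g$ elements, where $g\ge0$. If $n\ge(5g+2)(L+3)$, then $M$ has an acyclic reorientation without interior elements.
\end{theorem}

Thus chains of bounded width cannot give $\nu(d)\le(2+o(1))d$. Moreover, a chain confirming Larman's conjecture must contain a piece with more than $(d+1)/6-3$ elements. We do not improve \eqref{eq:known} for arbitrary configurations, and that problem remains open.

\subsubsection{Minimal Radon partitions}
Let $X\subset\R^d$ consist of $n$ points in general position. For a partition $X=A\cup B$, let $r_X(A,B)$ count the $(d+2)$-subsets $S\subseteq X$ for which the convex hulls of $A\cap S$ and $B\cap S$ meet. A partition is \emph{optimal} if it maximizes this number for the given $X$. Let $r(n,d)$ be the least value of that maximum over all $X$. By \cite[Theorem 2]{GMR}, we have $r(n,d)=H_{e-1}(n,e)$ for $e=n-d-2$.

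\begin{theorem}\label{thm:radon}
For every fixed $d\ge2$, as $n\to\infty$,
$$r(n,d)=\frac{n^{d+2}}{2^{d+1}(d+2)!}-\Theta\big(n^{d+1-1/d}\big).$$
In particular, $r(n,2)=n^4/192-\Theta(n^{5/2})$.
\end{theorem}

\subsubsection{Pach and Szegedy's question}
Pach and Szegedy \cite{PS} asked for a proof that, in the plane, the two classes of an optimal partition have roughly equal size. If one also maximizes over $X$, the problem is governed by the Upper Bound Theorem; see Wagner and Welzl \cite{WW}. For prescribed $X$ it was taken up in \cite{GMR}, where the case of higher dimensions was also raised. The answer is positive.

\begin{theorem}\label{thm:ps}
For every $d\ge2$ there are $C,c>0$ with the following properties.
\begin{enumerate}[(a)]
\item For every set of $n$ points in general position in $\R^d$, every optimal partition $A,B$ and every half-space $H$,
$$\big||A\cap H|-|B\cap H|\big|\le C\,n^{1-\frac{d+1}{d(d+2)}} .$$
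In particular, this bounds $\big||A|-|B|\big|$. In the plane the exponent is $5/8$.
\item For every large $n$, some such set has an optimal partition with $|A|-|B|\ge c\,n^{\frac12-\frac1{2d}}$.
\end{enumerate}
\end{theorem}

The proofs combine the face ring of a polytope with the discrepancy of half-spaces. Lopez and Sober\'on \cite{LS} recently used this discrepancy to estimate the tolerance of Radon and Tverberg partitions. For two parts, tolerance measures the smallest non-face of the Gale dual polytope. Here we have to count all the facets that the non-faces destroy.

\subsection{Organization}
Section~\ref{sec:om} defines Lawrence chains and gives three rules for constructing their topes. Theorems~\ref{thm:lom} and~\ref{thm:chain} are proved in Section~\ref{sec:lower}. Section~\ref{sec:radon} can be read independently and contains the proofs of Theorems~\ref{thm:radon} and~\ref{thm:ps}. Section~\ref{sec:arr} gives a consequence for arrangements of hyperplanes and two questions.

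\section{Oriented matroid setting}\label{sec:om}

\subsection{Topes}
All our oriented matroids are uniform and are realized by the columns of a real matrix; see \cite{OM} for background. A \emph{tope} is a vector $T\in\{+,-\}^n$ recording the signs of a linear functional on the columns. Topes correspond to acyclic reorientations, and hence to permissible projective transformations \cite{CS}.

The \emph{flip} of a sign vector at $j$ is obtained by changing its $j$-th sign. The element $j$ is interior in the reorientation given by $T$ exactly when the flip of $T$ at $j$ is not a tope. We therefore look for topes with many flips that are again topes.

\subsection{Lawrence chains}
Let $(b_{ij})$ be a real matrix with rows $0,\dots,d$, whose $n$ columns are divided into consecutive \emph{blocks} $E_1,\dots,E_m$. Assume that
\begin{quote}
$(*)$\quad every square submatrix formed by consecutive rows and by columns of a single block is nonsingular.
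\end{quote}
Multiply $b_{ij}$ by $K^{i\ell}$ for $j\in E_\ell$, and expand a maximal minor along the blocks. Exactly one term carries the highest power of $K$, namely the one that assigns the rows to the blocks in increasing order. For large $K$, the sign of the minor is therefore a product of signs of minors as in $(*)$. The resulting uniform oriented matroid is the \emph{Lawrence chain} of the matrix, and its width is $\max_\ell|E_\ell|$. For width $1$ the chirotope is $\prod_i\sign b_{i,j_i}$, where $j_0<\dots<j_d$. This is the usual definition of a LOM.

\begin{remark}\label{rem:merge}
Consecutive blocks may be united without changing the oriented matroid. Indeed, first replace $b_{ij}$ by $b_{ij}K_0^{i\ell}$ for a large fixed $K_0$. The same expansion shows that $(*)$ holds for the united blocks and that the chirotope is unchanged.
\end{remark}

For convenience we append generic rows $d+1,d+2,\dots$ to the matrix, so that $(*)$ still holds.

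A \emph{signed row} is a pair $p=(x,s)$ with \emph{height} $x\ge0$ and sign $s=s_p\in\{+,-\}$. A \emph{word at time $\ell$} is a sign vector $T$ on $E_1\cup\dots\cup E_\ell$. It \emph{reaches} $(x,s)$ if there are integers $0\le x_0\le\dots\le x_\ell=x$ and reals $z_{x_0},\dots,z_x$ with $sz_x>0$ and
$$T_j=\sign\sum_{i=x_{h-1}}^{x_h}z_ib_{ij}\qquad(j\in E_h,\ 1\le h\le\ell).$$
The empty word reaches every signed row.

Let $E=E_{\ell+1}$ be the next block, and let $v_i\in\R^E$ be the restriction of row $i$ to it. Given $p=(x,s)$ and $Z\subseteq E$, condition $(*)$ provides unique coefficients, with $z_x=s$, such that
$$V(p,Z)=\sum_{i=x}^{x+|Z|}z_iv_i$$
vanishes on $Z$. Again by $(*)$, this vector has no other zero, and $z_{x+|Z|}\ne0$. Put
$$p^Z=\big(x+|Z|,\ \sign z_{x+|Z|}\big).$$
Note that $p^\emptyset=p$, and that changing the sign of $p$ changes the sign of $p^Z$.

\begin{lemma}\label{lem:reach}\leavevmode
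\begin{enumerate}[(a)]
\item A word at time $m$ that reaches a signed row of height at most $d$ is a tope.
\item A word that reaches $p$ also reaches every signed row of greater height.
\item Suppose that $T$ reaches $p$ and that $\tau\in\{+,-\}^E$ agrees in sign with $V(p,Z)$ outside $Z$. Then the concatenation $T\tau$ reaches $p^Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\theta_i=h$ for $x_{h-1}<i\le x_h$. Take the functional with coefficient $z_iK^{-(\theta_{x_0+1}+\dots+\theta_i)}$ on row $i$ for $x_0\le i\le x_m$, and with coefficient $0$ on the other rows. On a column of $E_h$, the exponent of $K$ changes by $h-\theta_i$ from row $i-1$ to row $i$. It is therefore maximal exactly for $x_{h-1}\le i\le x_h$. For large $K$, the functional has sign vector $T$.

(b) Extend the last interval of rows, using very small new coefficients.

(c) By $(*)$, a small change of $z_{x+1},\dots,z_{x+|Z|}$ produces any prescribed signs on $Z$. It preserves the other signs and the sign of the last coefficient. Multiply by a positive number so that $z_x$ equals the last coefficient used for $T$.
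\end{proof}

\subsection{Good pairs}
Fix an integer $t\ge0$. A pair $(p,q)$ of signed rows is \emph{good} at time $\ell$ if there is a word at that time which reaches both $p$ and $q$, and all but at most $t$ of whose flips reach $p$ or $q$. The two signed rows play a role similar to that of the top and bottom travels of \cite{RA}.

A pair of heights $(x,y)$ is \emph{occupied} if some pair of signed rows with these heights is good. It is \emph{full} if all four are good. Negating a word negates the signs of the rows it reaches. Hence $(x,y)$ is full as soon as both values of the \emph{relative sign} $s_ps_q$ occur among its good pairs.

\begin{lemma}\label{lem:moves}
Let $(p,q)$ be good at time $\ell$, with heights $(x,y)$. Let $E$ be the next block, if there is one, and put $k=|E|$.
\begin{enumerate}[(a)]
\item \emph{(Raising)} Both $(x+1,y)$ and $(x,y+1)$ are full at time $\ell$.
\item \emph{(Splitting)} For every $Z\subseteq E$, the pair $(p^Z,q^{E\setminus Z})$ is good at time $\ell+1$. If $(x,y)$ is full, then the new heights are full.
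\item \emph{(Saving)} Let $y\ge x+2$ and $j\in E$. If $V(p,\emptyset)$ and $V(q,E\setminus j)$ have the same sign at $j$, then $(p,q^{E\setminus j})$ is good at time $\ell+1$. In particular, if $(x,y)$ is full, then $(x,y+k-1)$ is occupied at time $\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a word showing that $(p,q)$ is good. Part (a) follows from Lemma~\ref{lem:reach}(b). In the other parts we use Lemma~\ref{lem:reach}(c).

(b) The vectors $V(p,Z)$ and $V(q,E\setminus Z)$ have complementary supports. Let $\tau$ be the sign vector of their sum. Appending $\tau$ to a word that reaches $p$ or $q$ gives a word that reaches $p^Z$ or $q^{E\setminus Z}$, respectively. This deals with $T$ and its flips. The flips of $T\tau$ in $Z$ reach $p^Z$, and those in $E\setminus Z$ reach $q^{E\setminus Z}$. The last assertion follows by changing the sign of $p$.

(c) Let $\tau=\sign V(p,\emptyset)$ and $q'=q^{E\setminus j}$. Appending $\tau$ to a word that reaches $p$ or $q$ gives a word that reaches $p$ or $q'$, respectively. The flips of $T\tau$ in $E\setminus j$ reach $q'$. The flip at $j$ reaches $p^E$, whose height is $x+k<y+k-1$. So it reaches $q'$ as well. If $(x,y)$ is full, we can choose the sign of $q$ so that the hypothesis holds.
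\end{proof}

Splitting is the classical way of obtaining $2d$ vertices from two disjoint facets. It increases $x+y$ by the number of columns read. Saving increases $x+y$ by one less.

\section{Lower bounds for the number of vertices}\label{sec:lower}

\subsection{Width one}
Here time counts columns, and we may assume that the entries are signs $a_{i,j}=\pm1$. When a signed row advances from height $i$ to height $i+1$ at column $j$, its sign is multiplied by $-a_{i,j}a_{i+1,j}$. Saving at column $j$ leaves the pair unchanged. It is allowed when $y\ge x+2$ and $s_pa_{x,j}=s_qa_{y,j}$.

\begin{lemma}\label{lem:three}
If $(x,x+1)$ is full at time $j$, then $(x+1,x+2)$ is occupied at time $j+3$.
\end{lemma}

\begin{proof}
By splitting, $(x,x+2)$ is full at time $j+1$. By saving, it is occupied at time $j+2$. Split once more.
\end{proof}

\begin{lemma}\label{lem:two}
If $(x,x+1)$ is occupied at time $j$, then $(x+1,x+2)$ is full at time $j+2$.
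\end{lemma}

\begin{proof}
Let $(p,q)$ be a good pair with heights $(x,x+1)$, and put
$$\pi=a_{x,j+1}\,a_{x+2,j+1}\,a_{x,j+2}\,a_{x+2,j+2}.$$
Suppose that $\pi=-1$. By splitting twice, we may advance first $p$ and then $q$, or first $q$ and then $p$. The relative sign is multiplied by
$$a_{x,j+1}a_{x+1,j+1}a_{x+1,j+2}a_{x+2,j+2}\quad\text{or}\quad a_{x+1,j+1}a_{x+2,j+1}a_{x,j+2}a_{x+1,j+2},$$
respectively. The product of these two factors is $\pi$, so both relative signs occur.

Suppose that $\pi=1$. By raising, $(x,x+2)$ is full at time $j$. Choose the signs so that saving is allowed at column $j+1$. Since $\pi=1$, it is also allowed at column $j+2$. Thus $(x,x+2)$ is occupied at time $j+2$, and raising finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lom}]
If $n<\lfloor5d/2\rfloor$, we append arbitrary columns and afterwards restrict the tope to the original ones. So let $n=\lfloor5d/2\rfloor+t$ with $t\ge0$, and use this $t$ in the definition of good pairs.

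We first show that $(0,1)$ is full at time $t+1$. The word $T=(a_{0,1},\dots,a_{0,t+1})$ reaches $(0,+)$, and hence it reaches $(1,s)$ for either sign $s$. It has $t+1$ flips, so it suffices to find one that reaches $(1,s)$.

Suppose that $sa_{1,j}\ne a_{0,j}$ for some $j\le t+1$, and flip the last such $j$. The first $j-1$ letters reach $(1,s)$, and all the remaining letters agree with $s$ times row $1$. So this flip reaches $(1,s)$. If there is no such $j$, flip the first letter. This letter then reaches $(0,-)$, hence $(1,s)$, and again the remaining letters agree with $s$ times row $1$.

Now apply Lemmas~\ref{lem:three} and~\ref{lem:two} alternately, $d-1$ times in all. The pair $(d-1,d)$ is then occupied at time
$$t+1+3\Big\lceil\frac{d-1}2\Big\rceil+2\Big\lfloor\frac{d-1}2\Big\rfloor=n-1 .$$
Let $(p,q)$ and $T$ be a corresponding pair and word. By Lemma~\ref{lem:reach}(b), $T$ and all but at most $t$ of its flips reach $q$. They still do after we append the letter $s_qa_{d,n}$. The flip of this last letter reaches $p^{\{n\}}$, which has height $d$. By Lemma~\ref{lem:reach}(a), we have a tope with at least $n-t$ flips that are topes.

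The second assertion follows from the first and the construction of \cite{RA}.
\end{proof}

\subsection{Arbitrary width}
In this subsection $t=0$. We call $y-x$ the \emph{gap} of $(x,y)$. The next lemma replaces Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:block}
Suppose that $(x,y)$ and $(x-1,y+1)$ are both occupied, where $y-x\in\{0,1\}$, and that the next block $E$ has $k\ge3$ columns. Then, after this block, $(x-1,y+k)$ is occupied, or one of $(x+1,y+k-1)$ and $(x,y+k)$ is full.
\end{lemma}

\begin{proof}
Define $N_b\in\R^E$ by $\langle N_b,v\rangle=\det(v,v_b,\dots,v_{b+k-2})$, and put $\Delta_b=\det(v_b,\dots,v_{b+k-1})$. By $(*)$, the number $\Delta_b$ and all entries of $v_a$ and $N_b$ are nonzero. Define sign vectors on $E$ by
$$\omega_{a,b}(j)=\sign\big(v_a(j)N_{b+1}(j)\big).$$

Let $(p,q)$ have heights $(a,b)$, and let $j\in E$. The vector $V(q,E\setminus j)=\sum_iz_iv_i$ has a single nonzero entry $\eta$, at $j$. Its inner products with $N_{b+1}$ and $N_b$ give
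$$\eta N_{b+1}(j)=s_q\Delta_b,\qquad \eta N_b(j)=(-1)^{k-1}z_{b+k-1}\Delta_b .$$
Also, the sign of $p^{\{j\}}$ is $-s_p\sign(v_a(j)v_{a+1}(j))$. We obtain two facts.
\begin{enumerate}[(i)]
\item The sign condition for saving at $j$ reads $s_ps_q\,\omega_{a,b}(j)\,\Delta_b>0$.
\item Splitting with $Z=\{j\}$ multiplies the relative sign by $(-1)^k\omega_{a,b}(j)\,\omega_{a+1,b-1}(j)$.
\end{enumerate}

Put $\alpha=\omega_{x+1,y-1}$, $\beta=\omega_{x,y}$ and $\gamma=\omega_{x-1,y+1}$. Since $y\le x+1\le y+k-2$, we have $\langle N_y,v_{x+1}\rangle=0$. Therefore $\alpha$ is not constant.

If $\gamma$ is not constant, then by (i) we can save from $(x-1,y+1)$, whose gap is at least $2$. This gives the first alternative. If $\gamma$ is constant, then $\alpha\beta$ or $\beta\gamma$ is not constant. By (ii), splitting from $(x,y)$ or from $(x-1,y+1)$, respectively, gives both relative signs as $j$ varies.
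\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $W=L+3$. By Remark~\ref{rem:merge}, we may assume that every block has at most $W$ columns and that all blocks but the last have at least $4$.

At time $0$ the pair $(0,0)$ is occupied. We perform $g$ rounds. Each round begins and ends with an occupied pair whose gap lies in $[0,2W]$. It reads fewer than $5W$ columns and saves exactly once.

To begin a round, split consecutive blocks until the number $N$ of columns read is at least $2W$. Then $N<3W$. The sets $Z$ can be chosen freely, so the gap can be changed by any of $-N,-N+2,\dots,N$. In particular, we obtain two occupied pairs $(x,y)$ and $(x-1,y+1)$ with $y-x\in\{0,1\}$.

Apply Lemma~\ref{lem:block} to the next block, which has $k\ge4$ columns. In the first alternative we have saved once, and the gap is at most $W+2\le2W$. In the other alternatives we have split, and we obtain a full pair whose gap lies between $k-2\ge2$ and $W+1$. We then save on the following block, which leaves a gap of at most $2W$. This completes the round.

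Since $n\ge(5g+2)W$, all the rounds can be carried out, and at least $2W$ columns remain. Split the remaining blocks so that the final gap is $0$ or $1$. The final heights have sum $n-g=2d$, so both equal $d$. By Lemma~\ref{lem:reach}(a), the corresponding word and all its flips are topes.
\end{proof}

\section{Minimal Radon partitions}\label{sec:radon}

Fix $d\ge2$, and put $k=d+2$ and $e=n-k$. We assume that $n$ is large. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{The deficiency of a colouring}
Let $u=(u_1,\dots,u_n)$ be vectors of $\R^{d+1}$ in general position, that is, any $d+1$ of them are independent. Let $r(u)$ count the $k$-subsets that have a positive linear dependence. Call $w\in\R^{d+1}$ \emph{generic} if it is orthogonal to no $u_j$. For such $w$, put
$$D(w)=\sum_j\sign\langle w,u_j\rangle,\qquad S_w=\{j:\langle w,u_j\rangle<0\}.$$
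Then $|S_w|=(n-D(w))/2$.

A partition $A,B$ of $X=\{x_1,\dots,x_n\}$ gives the vectors $u_j=(x_j,1)$ for $x_j\in A$ and $u_j=-(x_j,1)$ for $x_j\in B$. We have $r_X(A,B)=r(u)$, and $|A|-|B|$ is the value of $D$ at the last coordinate vector. Conversely, given $u$ and a generic $w$, we may use $\langle w,\cdot\rangle$ as last coordinate and rescale the vectors by positive numbers. This produces a partitioned point set with $|A|-|B|=D(w)$. The other partitions of that set correspond to the configurations $\varepsilon u=(\varepsilon_ju_j)_j$ with $\varepsilon\in\{+,-\}^n$. Hence
$$r(n,d)=\min_u\max_\varepsilon r(\varepsilon u).$$

Suppose that $r(u)>0$. After a positive rescaling, $u$ is a Gale transform of $n$ points in general position in $\R^e$; see \cite{Gru}. Their convex hull is a simplicial $e$-polytope with $r(u)$ facets. A set of indices is a face of its boundary if and only if the remaining vectors have a nontrivial nonnegative dependence. Thus the non-faces are exactly the sets that contain some $S_w$.

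We use the following standard facts about the $h$-vector $(h_0,\dots,h_e)$ of this polytope.
\begin{enumerate}[(H1)]
\item $\sum_ih_i=r(u)$ and $h_i=h_{e-i}$ (the Dehn--Sommerville relations).
\item $h_0\le h_1\le\dots\le h_{\lfloor e/2\rfloor}$ (Stanley \cite{St80}).
\item Let $y_1,\dots,y_n$ be generic linear forms in a real polynomial ring in $k$ variables. Let $I$ be the ideal generated by the products $\prod_{j\in S_w}y_j$, and let $I_i$ be its part of degree $i$. Then $h_i=\binom{i+d+1}{d+1}-\dim I_i$.
\end{enumerate}
The last fact is the Cohen--Macaulay property of the face ring \cite{St75}, written modulo $e$ generic linear forms. Since $\dim I_i$ is the rank of a matrix that depends polynomially on the $y_j$, any special choice of the $y_j$ gives a lower bound for it.

Put $\mu=\lfloor e/2\rfloor$ and $\mu'=e-1-\mu$. The number of facets of a cyclic $e$-polytope with $n$ vertices is
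\begin{equation}\label{eq:F}
F=\binom{\mu+k}{k}+\binom{\mu'+k}{k}=\frac{n^{k}}{2^{k-1}k!}+O(n^{d}).
\end{equation}
For the estimate, note that $\binom{\mu+k}{k}=(\mu+\frac{k+1}2)^k/k!+O(n^{k-2})$ and that $\mu+\mu'+k+1=n$. We call $\delta(u)=F-r(u)$ the \emph{deficiency} of $u$. If $r(u)>0$, then (H1) and (H3) give
\begin{equation}\label{eq:def}
\delta(u)=\sum_{i\le\mu}\dim I_i+\sum_{i\le\mu'}\dim I_i .
\end{equation}
We shall also use that
\begin{equation}\label{eq:room}
D(w)\ge k\quad\text{implies}\quad |S_w|\le\mu\ \text{ and }\ \mu-|S_w|+1\ge\tfrac12\big(D(w)-k\big).
\end{equation}

\begin{lemma}\label{lem:def}
Let $\Delta$ be the maximum of $|D(w)|$ over all generic $w$. If $\Delta<n$, then
$$\frac{(\Delta-k)_+^k}{2^k\,k!}\le\delta(u)\le\Delta^2n^d ,$$
where $x_+=\max\{x,0\}$.
\end{lemma}

\begin{proof}
Since $\Delta<n$, the vectors do not lie in an open half-space. So $r(u)>0$.

For the lower bound, assume that $\Delta\ge k$. As $D$ is odd, there is $w$ with $D(w)=\Delta$. The ideal $I$ contains a nonzero form of degree $|S_w|$. Its multiples of degree at most $\mu$ span a space of dimension $\binom{\mu-|S_w|+k}{k}$. Now use \eqref{eq:def} and \eqref{eq:room}.

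For the upper bound, put $s=\lceil(n-\Delta)/2\rceil-1\ge0$. Then $I_i=0$ for $i\le s$. For $s<i\le\mu$, fact (H2) gives $h_i\ge h_s$, so
$$\dim I_i\le\binom{i+d+1}{d+1}-\binom{s+d+1}{d+1}\le(i-s)n^d .$$
Since $\mu-s\le\Delta/2$, the bound follows from \eqref{eq:def}.
\end{proof}

\subsection{A configuration with large deficiency}
We construct a configuration for which the upper bound of Lemma~\ref{lem:def} has the right order. One part of it forces large discrepancy, as in Alexander's theorem \cite{Ale}. The other part makes the resulting non-faces contribute independently to $I$.

\begin{lemma}\label{lem:constr}
There is a configuration $u$ in general position such that, for every $\varepsilon\in\{+,-\}^n$, the configuration $\varepsilon u$ satisfies
$$\max_wD(w)\ge c\,n^{\frac12-\frac1{2d}}\qquad\text{and}\qquad\delta(\varepsilon u)\ge c\,n^{d+1-\frac1d}.$$
\end{lemma}

\begin{proof}
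Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis, and let $N$ be the largest integer with $d(d+1)(2N+1)\le n/2$. For each ordered pair $a\ne b$, take the unit vectors in the directions
$$\mathbf e_b-\frac lN\,\mathbf e_a\qquad(l=-N,\dots,N).$$
We call them the \emph{ruler} $(a,b)$. Vectors that occur more than once are kept as separate elements. Choose the remaining $n'\ge n/2$ unit vectors within distance $1/20$ of $(1,\dots,1)/\sqrt{d+1}$, with mutual distances at least $\xi=cn^{-1/d}$. We call them the \emph{cap}. The inner product of a ruler vector and a cap vector has absolute value at most $\sqrt{2/3}+1/20<0.9$.

Let $u$ be a perturbation of this configuration to general position. Choose it so small that every sign vector $(\sign\langle w,u_j\rangle)_j$ of a generic $w$ still occurs afterwards. Then, for every $\varepsilon$, all the sets $S_w$ and all the values $D(w)$ still occur. We may therefore compute them before the perturbation. Fix $\varepsilon$, and write $u_j^0$ for the unperturbed vectors.

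\emph{Step 1: the mean square of $D$.} We expand in positive definite kernels, in the spirit of \cite{BB}. For unit vectors $v,v'$ and $w$ uniform on the sphere,
$$\mathbb E\big[\sign\langle w,v\rangle\sign\langle w,v'\rangle\big]=\frac2\pi\arcsin\langle v,v'\rangle=\sum_{i\ge0}\kappa_i\langle v,v'\rangle^{2i+1},$$
where $\kappa_i\ge c(i+1)^{-3/2}$. Hence
$$\mathbb E\,D(w)^2=\sum_{i\ge0}\kappa_i\|G_i+R_i\|^2,$$
where $G_i$ and $R_i$ are the sums of the tensors $\varepsilon_j(u^0_j)^{\otimes(2i+1)}$ over the cap and over the rulers, respectively.

For cap vectors $v,v'$ we have $0\le\langle v,v'\rangle^{2i+1}\le\exp(-i|v-v'|^2)$. At most $C\lambda^d$ cap vectors lie within distance $\lambda\xi$ of $v$, for $\lambda\ge1$. So for $i\ge Cn^{2/d}$ the sum of these terms over $v'\ne v$ is at most $1/2$, and therefore $\|G_i\|^2\ge n'/2\ge n/4$. Also $|\langle G_i,R_i\rangle|\le n^2\,0.9^{2i+1}\le1$. Thus $\|G_i+R_i\|^2\ge n/8$ for all these $i$, and
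$$\mathbb E\,D(w)^2\ge c\,n^{1-1/d}.$$
Since $D$ is odd, the first assertion follows.

\emph{Step 2: many small non-faces.} If $r(\varepsilon u)=0$, the second assertion is clear from \eqref{eq:F}. So assume that $r(\varepsilon u)>0$.

Project the sphere radially onto the boundary of $[-1,1]^{d+1}$. The image of the uniform measure has bounded density. Hence, for some $a$, the mean of $D^2$ on the facet $w_a=1$ is at least $cn^{1-1/d}$. Replacing $\varepsilon$ by $-\varepsilon$ does not change the deficiency, so we may assume the same for $D_+^2$.

The hyperplanes orthogonal to the rulers $(a,b)$, $b\ne a$, cut this facet into the $(2N)^d$ cubes
$$l_b/N<w_b<(l_b+1)/N\qquad(b\ne a).$$
Choose in each cube a generic point at which $D$ is largest. The \emph{type} of a cube is the list of the $d$ signs that $\varepsilon$ gives to the vectors of index $l_b$ in the rulers $(a,b)$. There are $2^d$ types. So for some type $(\eta_b)_{b\ne a}$, the set $\Omega$ of chosen points in cubes of that type satisfies
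\begin{equation}\label{eq:sum}
\sum_{w\in\Omega}D(w)_+^2\ge c\,n^{d+1-1/d}.
\end{equation}

\emph{Step 3: independence.} Name the $k$ variables $t$, $t'$ and $t_b$ $(b\ne a)$. Specialize $y_j$ to $t_b$ if $j$ belongs to the ruler $(a,b)$ and $\varepsilon_j=\eta_b$. Specialize every other $y_j$ to $t$. The generator of $I$ belonging to $w\in\Omega$ becomes a monomial $m_w$ of degree $|S_w|$.

Consider the vectors of the ruler $(a,b)$ that have sign $\eta_b$. The exponent of $t_b$ in $m_w$ counts those of index greater than $l_b$ if $\eta_b=+$, and those of index at most $l_b$ if $\eta_b=-$. The vector of index $l_b$ has sign $\eta_b$ itself, so this exponent determines $l_b$. It follows that the monomials $m_w\,t^\alpha(t')^\beta$, for $w\in\Omega$ and $\alpha,\beta\ge0$, are pairwise distinct.

Count those of degree at most $\mu$. By \eqref{eq:def} and \eqref{eq:room},
$$\delta(\varepsilon u)\ge\sum_{\substack{w\in\Omega\\ D(w)\ge k}}\binom{\mu-|S_w|+2}{2}\ge\frac18\sum_{w\in\Omega}\big(D(w)-k\big)_+^2\ge\frac1{16}\sum_{w\in\Omega}D(w)_+^2-Cn^d .$$
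Since $d\ge2$, the second assertion follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Matou\v{s}ek \cite{Mat} proved that any $n$ points in $\R^d$ have a partition $A,B$ with $\big||A\cap H|-|B\cap H|\big|\le Cn^{1/2-1/(2d)}$ for all half-spaces $H$. For this partition, $\max_w|D(w)|$ is at most twice that bound. By Lemma~\ref{lem:def}, its deficiency is at most $Cn^{d+1-1/d}$. Together with Lemma~\ref{lem:constr}, this gives
$$c\,n^{d+1-1/d}\le F-r(n,d)\le C\,n^{d+1-1/d}.$$
The error term in \eqref{eq:F} is of smaller order.
\end{proof}

\begin{remark}
In particular, $r(n,2)<F$ for all large $n$. So the equality $r(n,2)=F$ for odd $n\ge9$, stated in \cite[Theorem 9]{GMR}, does not hold for large $n$.
\end{remark}

\subsection{Pach and Szegedy's question}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
(a) By enlarging $C$, we may assume that $n$ is large. Let $u$ correspond to an optimal partition. The previous proof shows that $\delta(u)\le Cn^{d+1-1/d}$. In particular $r(u)>0$, so $\Delta=\max_w|D(w)|$ is less than $n$. The lower bound of Lemma~\ref{lem:def} gives
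$$\Delta\le k+Cn^{(d+1-1/d)/(d+2)}\le Cn^{1-\frac{d+1}{d(d+2)}}.$$
Given a half-space $H$, choose an affine function that is positive on $X\cap H$ and negative on $X\setminus H$. Let $w$ be its vector of coefficients, and let $w_0$ be the last coordinate vector. Then $|A\cap H|-|B\cap H|=(D(w)+D(w_0))/2$, which has absolute value at most $\Delta$.

(b) Take $u$ from Lemma~\ref{lem:constr}, and choose $\varepsilon$ maximizing $r(\varepsilon u)$. For $\varepsilon u$ there is a generic $w$ with $D(w)\ge cn^{1/2-1/(2d)}$. Using $\langle w,\cdot\rangle$ as last coordinate gives the required point set and optimal partition.
\end{proof}

\section{Arrangements of hyperplanes}\label{sec:arr}

A realized uniform oriented matroid of rank $d+1$ gives a simple arrangement of hyperplanes in $\mathbb P^d$. Its cells correspond to pairs of opposite topes, and the facets of a cell correspond to the elements that are not interior. In \cite[Question 2]{GMR} it is asked whether, for every $n$, some simple arrangement of $n$ (pseudo)hyperplanes has at most $2d+1$ facets in each cell. The evidence given there consists of LOMs with this property for $d=2$ and $d=3$. These are exactly the dimensions in which $\lfloor5d/2\rfloor=2d+1$, and by Theorem~\ref{thm:lom} the pattern stops there.

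\begin{corollary}
Let $d\ge4$ and $n\ge2d+2$. Every arrangement of $n$ hyperplanes in $\mathbb P^d$ whose oriented matroid is a LOM has a cell with at least $2d+2$ facets.
\end{corollary}

In particular, the ten points of \cite{FLS} do not form a LOM, and Theorem~\ref{thm:lom} does not extend verbatim to all configurations. Theorem~\ref{thm:chain} suggests that a weaker form might.

\begin{question}
Is there a constant $c>0$ such that $\nu(d)\ge(2+c)d$ for all large $d$?
\end{question}

Finally, the two exponents in Theorem~\ref{thm:ps} do not match.

\begin{question}
How unbalanced can an optimal partition of $n$ points in the plane be? The answer lies between $cn^{1/4}$ and $Cn^{5/8}$.
\end{question}

\begin{thebibliography}{99}

\bibitem{Ale} R. Alexander, \emph{Geometric methods in the study of irregularities of distribution}, Combinatorica \textbf{10} (1990), 115--136.

\bibitem{BB} D. Bilyk and J.~S. Brauchart, \emph{On the lower bounds for the spherical cap discrepancy}, preprint, 2025.

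\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G.~M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CS} R. Cordovil and I.~P. Silva, \emph{A problem of McMullen on the projective equivalences of polytopes}, European J. Combin. \textbf{6} (1985), 157--161.

\bibitem{FLS} D. Forge, M. Las Vergnas and P. Schuchert, \emph{10 points in dimension 4 not projectively equivalent to the vertices of a convex polytope}, European J. Combin. \textbf{22} (2001), 705--708.

\bibitem{GMR} N. Garc\'ia-Col\'in, L.~P. Montejano and J.~L. Ram\'irez Alfons\'in, \emph{On the number of vertices of projective polytopes}, arXiv:1810.02671. Statements and numbering refer to the arXiv text.

\bibitem{Gru} B. Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.

\bibitem{Lar} D.~G. Larman, \emph{On sets projectively equivalent to the vertices of a convex polytope}, Bull. London Math. Soc. \textbf{4} (1972), 6--12.

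\bibitem{LS} A. Lopez and P. Sober\'on, \emph{Discrepancy theory, Tverberg's theorem, and regression depth}, arXiv:2609.24775.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Tight upper bounds for the discrepancy of half-spaces}, Discrete Comput. Geom. \textbf{13} (1995), 593--601.

\bibitem{PS} J. Pach and M. Szegedy, \emph{The number of simplices embracing the origin}, in: Discrete Geometry: In Honor of W. Kuperberg's 60th Birthday, Dekker, 2003, 381--386.

\bibitem{RA} J.~L. Ram\'irez Alfons\'in, \emph{Lawrence oriented matroids and a problem of McMullen on projective equivalences of polytopes}, European J. Combin. \textbf{22} (2001), 723--731.

\bibitem{St75} R.~P. Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Stud. Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{St80} R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

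\bibitem{WW} U. Wagner and E. Welzl, \emph{A continuous analogue of the Upper Bound Theorem}, Discrete Comput. Geom. \textbf{26} (2001), 205--219.

\end{thebibliography}

\end{document}
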